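\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\neck}[1]{\langle #1\rangle}

\title{Knuth's generation problem for all central levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Merino, Mi\v{c}ka and M\"utze proved Knuth's conjecture that the middle two levels of the $(2n+1)$-dimensional hypercube have a Hamilton cycle that is invariant under cyclic rotation of the bitstrings.
We extend their theorem to the middle $2\ell$ levels for every $1\leq\ell\leq n$.
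Specifically, we construct a rotationally symmetric cycle, with any prescribed shift coprime to~$2n+1$, through all aperiodic bitstrings in these levels.
This is best possible, as such a cycle cannot contain a periodic bitstring.
It follows that there is a single-track Gray code of length~$p$ and optimal period~$2^p-2$ for every odd prime~$p$, which was previously known for $p\leq 47$.
Our construction also proves Dzoba's conjecture that the central levels of the necklace graph are Hamiltonian, and it answers Savage's question by showing that all binary necklaces of any odd length can be listed by single bitflips.
\end{abstract}

\maketitle

\section{Introduction}

A Gray code lists a set of bitstrings so that only one bit changes in each step.
If the set is closed under cyclic rotation, then one may ask for a listing that shares this symmetry.
Such a listing is determined by a short initial segment, and all of its columns are shifted copies of each other.
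Symmetric listings are hard to come by, because the usual recursive constructions single out a coordinate and thereby destroy the symmetry.
In this paper we construct them for every central range of levels of a hypercube of odd dimension.

\subsection{Knuth's problem}

Throughout, we put $N:=2n+1$.
The \emph{weight} of a bitstring is its number of~1s.
For $1\leq\ell\leq n$, let $M_{n,\ell}$ be the graph on the bitstrings of length~$N$ with weights $n+1-\ell,\ldots,n+\ell$, in which two strings are adjacent if they differ in one bit.
The middle levels theorem of M\"utze~\cite{Mut16} states that $M_{n,1}$ has a Hamilton cycle.

Let $\sigma$ denote cyclic right-rotation by one position.
We say that a cycle $(x_0,\ldots,x_{NK-1})$ in~$M_{n,\ell}$ is \emph{symmetric with shift~$s$} if $x_{i+K}=\sigma^s(x_i)$ for all~$i$, with indices taken modulo~$NK$.
The sequence of flipped positions then splits into $N$ blocks $\alpha_0,\ldots,\alpha_{2n}$, where $\alpha_i$ arises from~$\alpha_0$ by adding $i\cdot s$ modulo~$N$ to every entry.
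Knuth~\cite[Section~7.2.1.3, Problem~56]{Knu11} asked whether $M_{n,1}$ has a Hamilton cycle of this kind with $s=1$.
Merino, Mi\v{c}ka and M\"utze~\cite[Theorem~1]{MMM22} proved that for all $n\geq 1$ and all~$s$ coprime to~$N$, the graph~$M_{n,1}$ has a symmetric Hamilton cycle with shift~$s$.

\subsection{More than two levels}

Gregor, Mi\v{c}ka and M\"utze~\cite{GMM23} showed that every graph~$M_{n,\ell}$ has a Hamilton cycle, with no symmetry requirement.
It is natural to look for a common generalization of these two theorems, but there is one obstruction.
The \emph{necklace}~$\neck{x}$ is the set of all rotations of~$x$.
We call $x$ and~$\neck{x}$ \emph{aperiodic} if this set has size~$N$, and \emph{periodic} otherwise.
On a symmetric cycle, the vertices $x_i,x_{i+K},\ldots,x_{i+(N-1)K}$ are distinct rotations of~$x_i$, so all vertices are aperiodic.
The graph~$M_{n,\ell}$ has no periodic vertices if and only if all prime factors of~$N$ exceed~$2\ell-1$.
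This holds in particular if $\ell=1$ or if $N$ is prime.

\subsection{Our results}

Our main result shows that periodic strings are the only obstruction.

\begin{theorem}
\label{thm:main}
For any $n\geq 1$, any $1\leq\ell\leq n$ and any~$s$ coprime to~$2n+1$, the graph~$M_{n,\ell}$ has a symmetric cycle with shift~$s$ that visits every aperiodic vertex.
\end{theorem}

For example, for $n=\ell=2$ and $s=3$ we can start at~$00001$ and use the block $\alpha_0=432425$.
The case $\ell=1$ of Theorem~\ref{thm:main} is the theorem of Merino, Mi\v{c}ka and M\"utze.
We rely on their paper for this case, and we prove all cases $\ell\geq 2$.

At the other extreme $\ell=n$, the theorem settles a problem in coding theory.
A \emph{single-track Gray code} of length~$N$ and period~$P$ is a cycle with $P$ vertices in the $N$-cube such that, when the vertices are written as the rows of a matrix, all columns are cyclic shifts of each other.
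Hiltgen, Paterson and Brandestini~\cite{HPB96} introduced these codes and showed that $2N$ divides~$P$, so $P\leq 2^N-2$ if $N$ is an odd prime.
A symmetric cycle with shift~1 is a single-track Gray code, which gives the following.

\begin{corollary}
\label{cor:track}
For every odd prime~$p$, there is a single-track Gray code of length~$p$ and period~$2^p-2$.
\end{corollary}

If we only list necklaces, then the periodic ones can be included.
Let $G_{n,\ell}$ be the graph on the necklaces of the vertices of~$M_{n,\ell}$, in which two necklaces are adjacent if they have adjacent representatives.

\begin{theorem}
\label{thm:neck}
For any $n\geq 2$ and $1\leq\ell\leq n$, the graph~$G_{n,\ell}$ has a Hamilton cycle.
\end{theorem}

\begin{theorem}
\label{thm:savage}
For every odd~$N$, there is a path from~$0^N$ to~$1^N$ in the $N$-cube that contains exactly one string from every necklace.
\end{theorem}

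Our proofs are constructive, but we make no claim about generating these listings with small delay and memory, as was done for $\ell=1$ in~\cite{MMM22}.

\subsection{Related work}

\subsubsection{Gray codes for necklaces}

Theorem~\ref{thm:savage} answers a question of Savage~\cite{Sav97}, which appears as Problem~P17 in M\"utze's survey~\cite{Mut23}.
Degni and Drisko~\cite{DD07} studied a particular ordering of necklaces derived from the binary reflected Gray code, and a conjecture of theirs implies that it is a solution whenever $N$ is prime.
We use a different construction, and we do not decide their conjecture.
Theorem~\ref{thm:neck} was conjectured by Dzoba~\cite[Conjecture~3]{Dzo26}, who checked it by computer for $N\leq 19$.

\subsubsection{Single-track Gray codes}

Etzion and Paterson~\cite{EP96} constructed single-track Gray codes from orderings of necklaces.
The existence of optimal codes for all prime lengths is listed as open in~\cite[Section~3.12]{Mut23}.
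Dzoba~\cite{Dzo26} proved that it follows from the Degni--Drisko conjecture, and with the help of a computer he obtained optimal codes for all odd primes $p\leq 47$.
Shi and Dai~\cite{SD26} constructed optimal codes of length~$2p$, for which the underlying symmetry is a rotation combined with complementing one bit.
Symmetric Hamilton cycles in other families of graphs were studied by Gregor, Merino and M\"utze~\cite{GMM22}.

\subsection{Proof ideas}

\subsubsection{Two tilings}

We partition the vertices of~$M_{n,\ell}$ into subcubes in two ways, both invariant under rotation.
If the union of the two partitions is connected modulo rotation, then a theorem of Fink~\cite{Fin07} turns it into a Hamilton cycle of the necklace graph.
This step is a variant of a result of Gregor~\cite{Gre09}, who considered one partition of the hypercube into subcubes together with a perfect matching.
It takes over the role of the spanning tree of gluing cycles in~\cite{MMM22}.

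\subsubsection{Cores}

To find the subcubes that contain a string, we repeatedly delete all cyclic substrings~$10$, and we stop just before the length drops below~$2\ell$.
The subcubes are spanned by flips that move boundaries between runs of the remaining string, which we call the core.
This deletion process is known as $10$-elimination in the theory of box-ball systems~\cite{YYT03}, and related invariants were used for Kneser graphs in~\cite{MMN25}.
Cutting a necklace into pieces that consist of two runs goes back to the block codes of Griggs, Killian and Savage~\cite{GKS04}.

The main difficulty comes from strings whose core has only two runs, as they form many separate cycles, each confined to two levels.
We reroute these cycles into spirals, each ending at an edge from which we can decrease a suitable potential.

\subsubsection{Controlling the shift}

To adjust the shift we use the switches and the scaling trick from~\cite{MMM22}.
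We force one switch for every proper divisor of~$N$ into the cycle, so that its initial shift never has to be computed.

\subsection{Outline of this paper}

Section~\ref{sec:prel} collects the tools on tilings and on deleting substrings~$10$.
We define two basic tilings in Section~\ref{sec:basic} and modify them in Section~\ref{sec:modify}.
In Section~\ref{sec:conn} we show that the union of the modified tilings is connected, and we deduce Theorems~\ref{thm:neck} and~\ref{thm:savage}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:switch}.

\section{Preliminaries}
\label{sec:prel}

\subsection{Levels, slabs and gaps}

We put $H:=2\ell-1$.
The \emph{excess} of a string is its number of~1s minus its number of~0s.
We number the \emph{levels} of~$M_{n,\ell}$ by $0,\ldots,H$, so that the strings on level~$k$ have excess $2k-H$.
For $0\leq j\leq\ell-1$, \emph{slab~$j$} consists of the levels~$2j$ and~$2j+1$.
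For $1\leq g\leq\ell-1$, \emph{gap~$g$} consists of the edges between the levels~$2g-1$ and~$2g$, so it lies between the slabs~$g-1$ and~$g$.
Complementing all bits is an automorphism of~$M_{n,\ell}$ that maps gap~$g$ to gap~$\ell-g$.
We write $G^*_{n,\ell}$ for the subgraph of~$G_{n,\ell}$ induced by the aperiodic necklaces.
An edge is often written as a string with the symbol~$*$ at the flipped position.

\subsection{Tilings}

A \emph{tiling} of a graph is a collection of subgraphs, called \emph{tiles}, whose vertex sets partition the vertex set and each of which is isomorphic to a hypercube of dimension at least~1.
For two tilings~$\cA$ and~$\cB$, we write $\cA\cup\cB$ for the graph formed by the edges of all their tiles.

\begin{theorem}[Fink~\cite{Fin07}]
\label{thm:fink}
Let $Q$ be a hypercube of dimension at least~2.
For every perfect matching~$P$ of the complete graph on the vertices of~$Q$, there is a perfect matching~$R$ of~$Q$ such that $P\cup R$ is a single cycle.
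\end{theorem}

\begin{lemma}
\label{lem:glue}
Let $\cA$ and~$\cB$ be tilings of a graph~$G$ with at least three vertices.
If $\cA\cup\cB$ is connected, then $G$ has a Hamilton cycle that contains every 1-dimensional tile of~$\cA$ and of~$\cB$.
\end{lemma}

\begin{proof}
Form a bipartite multigraph with the tiles of~$\cA$ on one side and the tiles of~$\cB$ on the other, where each vertex of~$G$ gives an edge between the two tiles containing it.
This multigraph is connected and has even degrees.
An Euler tour gives a cyclic ordering of the vertices of~$G$ in which consecutive pairs lie alternately in a common tile of~$\cA$ and in a common tile of~$\cB$.
We assign each pair to this tile.

Consider a tile~$Q$ of dimension at least~2.
Removing the pairs assigned to~$Q$ cuts the ordering into paths, whose pairs of ends form a perfect matching~$P$ on the vertices of~$Q$.
We reconnect these paths by the matching~$R$ from Theorem~\ref{thm:fink}.
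This gives a cyclic ordering of the same kind in which all pairs assigned to~$Q$ are edges.
After treating all tiles in this way, we have the desired Hamilton cycle.
\end{proof}

Now let $\cA$ be a rotation-invariant tiling of~$M_{n,\ell}$ by subcubes.
A tile is \emph{symmetric} if some nontrivial rotation maps it to itself.
The orbits of such a rotation on the positions have odd size at least~3, so symmetric tiles have dimension at least~3.
A rotation that maps a vertex of a tile into the same tile fixes this tile.
Consequently, the vertices of a non-symmetric tile are aperiodic and lie in distinct necklaces.
Symmetric tiles are handled by a linear algebra argument in the spirit of Stanley~\cite{Sta84}.

\begin{lemma}
\label{lem:sym}
Let $Q$ be a symmetric tile.
Both the set of all necklaces meeting~$Q$ and the set of aperiodic necklaces meeting~$Q$ have a perfect matching that consists of images of edges of~$Q$.
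\end{lemma}

\begin{proof}
Let $Z$ be the cyclic group of rotations that fix~$Q$.
The necklaces meeting~$Q$ correspond to the $Z$-orbits on~$Q$, and the aperiodic ones correspond to the orbits with trivial stabilizer.
Let $I$ be a $Z$-orbit of free positions of~$Q$.
On the space of functions $f:Q\to\mathbb{C}$, consider the operator~$A$ for which $(Af)(x)$ is the sum of~$f$ over the neighbors of~$x$ in the directions from~$I$.
It is a sum of an odd number of commuting involutions, so its eigenvalues are odd integers, and it is invertible.
Moreover, $A$ commutes with~$Z$.

For a character~$\chi$ of~$Z$, the operator~$A$ is therefore invertible on the space of functions that satisfy $f(zx)=\chi(z)f(x)$ for all $z\in Z$.
This space has a basis with one function supported on each orbit whose stabilizer lies in the kernel of~$\chi$.
A nonzero term of the determinant in this basis is a permutation that maps each of these orbits to an adjacent one.
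Its restriction to the orbits of even weight is a perfect matching.
The two claims follow by taking $\chi$ trivial and injective, respectively.
\end{proof}

We thus obtain a tiling of~$G_{n,\ell}$, and also one of~$G^*_{n,\ell}$, by taking the images of the non-symmetric tiles and one such matching for each rotation class of symmetric tiles.
We call any tiling obtained in this way a \emph{quotient} of~$\cA$.

\subsection{Reductions}

We read the vertices of~$M_{n,\ell}$ cyclically, and a \emph{peak} is a cyclic substring~$10$.
The \emph{reductions} of~$x$ are the cyclic strings $x^{(0)}:=x,x^{(1)},x^{(2)},\ldots$, where $x^{(i+1)}$ arises from~$x^{(i)}$ by deleting all peaks simultaneously.
The surviving bits remember their positions in~$x$.
We write $r_i=r_i(x)$ for the number of peaks of~$x^{(i)}$.
Deleting all peaks of a nonconstant string shortens each of its runs by one bit.
It follows that $r_0\geq r_1\geq\cdots$, that all reductions have odd length and the same excess, and that reduction commutes with complementation up to rotation.

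A \emph{Dyck word} is a (non-cyclic, possibly empty) string of excess~0 in which no prefix has negative excess.
Its \emph{height} is the largest excess of a prefix.

\begin{lemma}
\label{lem:red}
Consider a cyclic factorization $x=y_1u_1y_2u_2\cdots y_ku_k$ into bits~$y_j$ and strings~$u_j$.
The bits $y_1,\ldots,y_k$ are exactly those surviving in~$x^{(i)}$ if and only if every~$u_j$ is a Dyck word of height at most~$i$, with equality whenever $y_jy_{j+1}=10$.
In this case, and for $i\geq 1$, the numbers $r_0,\ldots,r_{i-1}$ depend only on the words~$u_j$.
Moreover, $x^{(i-1)}$ arises by replacing each~$u_j$ by~$(10)^{\pi_j}$ for some $\pi_j\geq 0$, where $\pi_j\geq 1$ if and only if $u_j$ has height~$i$.
\end{lemma}

\begin{proof}
The case $i=0$ is clear.
Suppose that the condition holds for some $i\geq 1$.
As nonempty Dyck words start with~1 and end with~0, every peak of~$x$ lies inside one of the~$u_j$.
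Deleting all substrings~$10$ from a nonempty Dyck word leaves a Dyck word whose height is smaller by one.
We thus obtain a factorization of~$x^{(1)}$ with the same bits~$y_j$ that satisfies the condition for~$i-1$.
By induction, this proves sufficiency and the last two claims.

For necessity it is now enough to exhibit one factorization that satisfies the condition.
To pass from~$i$ to~$i+1$, absorb every substring $y_ju_jy_{j+1}=1u_j0$, which is a Dyck word of height~$i+1$, into the neighboring Dyck words.
If a~1 is followed by a~0 among the remaining bits, then one of the absorbed words lies between them.
\end{proof}

We call the space between the bits~$y_j$ and~$y_{j+1}$ of~$x^{(i)}$ \emph{tall} if $u_j$ has height~$i$.
The space inside a peak is always tall, and for $i=0$ all spaces are tall.
Lemma~\ref{lem:red} has the following consequence, which we use whenever we flip bits in a reduction.

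\begin{lemma}
\label{lem:lift}
Suppose that flipping some bits of~$x^{(i)}$ gives a string~$y$ all of whose peaks are at tall spaces.
Then flipping the same bits in~$x$ gives a string with $i$th reduction~$y$, with the same tall spaces in this reduction, and with the same numbers $r_0,\ldots,r_{i-1}$.
\end{lemma}

\section{The basic tilings}
\label{sec:basic}

In this section we define two tilings of~$M_{n,\ell}$ for all $1\leq\ell\leq n$.

\subsection{Cores and states}

Let $x$ be a vertex of~$M_{n,\ell}$.
Its excess is at most~$H$ in absolute value, so every reduction of length more than~$H$ is nonconstant.
As $N>H$, there is a largest index $d=d(x)$ for which $x^{(d)}$ has length more than~$H$.
We call $x^{(d)}$ the \emph{core} of~$x$, we put $r:=r_d\geq 1$, and we let $h$ be the length of~$x^{(d+1)}$.
Then $h$ is odd and $h\leq H<h+2r$.
The core has the form
\[
0^{m_0+1}\,1^{m_1+1}\cdots 0^{m_{2r-2}+1}\,1^{m_{2r-1}+1}
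\]
for a vector $m=(m_0,\ldots,m_{2r-1})$ of nonnegative integers with sum~$h$.
We call $m$ the \emph{state} of~$x$.
Its indices are taken modulo~$2r$, and it is determined up to cyclic shifts by an even number of places.
Complementing~$x$ shifts the state by one place.
The level of~$x$ is
\begin{equation}
\label{eq:level}
(H-h)/2+m_1+m_3+\cdots+m_{2r-1}.
\end{equation}
We define the \emph{potential} of~$x$ as
\[
\varphi(x):=\sum_{i=0}^{d}\max\{r_i-2,0\}.
\]
It is invariant under rotation and complementation.

\subsection{Toggles}

Let $\be_j$ denote the $j$th unit vector.
The \emph{toggle}~$T_j$ is given by
\[
T_jm:=\begin{cases}
m+\be_{j-1}-\be_j & \text{if $m_j$ is odd},\\
m-\be_{j-1}+\be_j & \text{if $m_j$ is even and $m_{j-1}>0$},
\end{cases}
\]
and it is undefined otherwise.
It is an involution on its domain, and it is defined whenever $m_{j-1}+m_j$ is odd.

For odd~$j$, we realize~$T_j$ by flipping the first~1 or the last~0 of the piece $0^{m_{j-1}+1}1^{m_j+1}$ of the core.
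A second application flips the same bit back.
The peaks of the core do not change, so by Lemma~\ref{lem:lift} the numbers $d,r_0,\ldots,r_d,h$ are preserved, and by~\eqref{eq:level} we stay inside~$M_{n,\ell}$.
Toggles with different odd indices act on disjoint pieces, and at least one of them is defined, as $h$ is odd.
Hence they generate a subcube of dimension at least~1 through~$x$, and these subcubes form a rotation-invariant tiling~$\cA_0$ of~$M_{n,\ell}$.

We let $\cB_0$ be the tiling obtained from~$\cA_0$ by complementing all strings.
Its edges act on states by the toggles with even indices.
We refer to~$\cA_0$ and~$\cB_0$ as the \emph{basic} tilings.
All of their edges preserve $d,r_0,\ldots,r_d,h$ and the potential.

\subsection{Simple vertices}

We call $x$ \emph{simple} if $r=1$, in which case $h=H$.
The \emph{depth} of a simple vertex is the least~$i$ with $r_i=1$.
For this~$i$ we have $x^{(i)}=0^b1^a$ with $a+b\geq H+2$.
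By~\eqref{eq:level}, each of the two basic tiles containing a simple vertex is a single edge inside a slab.
Going up along the edge from~$\cA_0$ flips the last~0 of the core, which is also the last~0 of~$x^{(i)}$.
We refer to the components of $\cA_0\cup\cB_0$ formed by simple vertices as \emph{staircases}.
A staircase stays in one slab, it alternates between the two tilings, and all of its vertices have the same depth.

\section{Modifying the tilings}
\label{sec:modify}

Let $\ell\geq 2$, and let $S$ be a set of gaps no two of which are consecutive.
In this section we turn~$\cA_0$ into a tiling~$\cA_S$ in three steps.

\subsection{Ports and connectors}

For $r\geq 2$ and $0\leq c<h$, a \emph{$c$-edge} is an edge of~$\cA_0$ that realizes~$T_1$ between the states
\begin{equation}
\label{eq:cedge}
(h-c,0,0,c,0,\ldots,0)\quad\text{and}\quad(h-c-1,1,0,c,0,\ldots,0).
\end{equation}
In other words, its core is $0^{h-c}{*}\,10\,1^{c+1}(01)^{r-2}$.
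We single out two kinds of such edges:
\begin{itemize}[leftmargin=6mm]
\item A \emph{port} is a $c$-edge with $r=2$ that lies in a gap from~$S$.
Here $h\in\{H-2,H\}$, and by~\eqref{eq:level} a port in gap~$g$ has $c=2g-2$ if $h=H-2$, and $c=2g-1$ if $h=H$.
\item If $1\in S$, then a \emph{connector} is a $c$-edge with $r\geq 3$, where $c=0$ if $h<H$, and $c=1$ if $h=H$.
If $1\notin S$, then there are no connectors.
\end{itemize}
A port or connector with $h<H$ has even~$c$, so it is a 1-dimensional tile of~$\cA_0$.
If $h=H$, then $c$ is odd, and the edge lies in a square tile spanned by~$T_1$ and~$T_3$.
No other edge of this square has the form~\eqref{eq:cedge}.
Indeed, as $h-c\geq 2$, each of the other three edges has a nonzero entry with even index outside the toggled pair.

\medskip
\noindent\textbf{Step 1.}
Split each of these squares into two 1-dimensional tiles by deleting its two $T_3$-edges.
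We call the deleted edges \emph{cut edges}.

\subsection{Junctions}

Let $g\in S$, and let $x$ be a simple vertex of depth~$i$ on level~$2g-2$.
As this level is at most~$H-3$, we can write $x^{(i)}=0^b\,000\,1^a$ with $a,b\geq 1$.
If the space between the last two~0s is tall, then we say that $x$ defines a \emph{junction} of depth~$i$ at gap~$g$.
For $w\in\{000,001,011,111,010,110\}$, we let $x_w$ be the vertex obtained by replacing these last three~0s by~$w$.
By Lemma~\ref{lem:lift} we have $x_w^{(i)}=0^b\,w\,1^a$, and all six vertices have the same potential.
The first four of them are simple of depth~$i$.
We name four edges of the junction:
\[
\text{\emph{side edges} } x_{000}x_{001},\ x_{011}x_{111};\qquad
\text{\emph{front edge} } x_{001}x_{011};\qquad
\text{\emph{back edge} } x_{010}x_{110}.
\]
The side edges are tiles of~$\cA_0$ in the slabs~$g-1$ and~$g$, and the other two edges lie in gap~$g$.

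\begin{lemma}
\label{lem:junction}
Junctions have the following properties:
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item Distinct junctions have distinct side edges and distinct back edges.
\item The back edge of a junction of depth~$i$ is a port or the front edge of a junction of depth~$i+1$.
\item Every port is a back edge, and so is the front edge of every junction of depth $i\geq 1$ with $r_{i-1}=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each slab is next to at most one gap from~$S$, so a side edge determines~$g$.
It also determines the depth and the three distinguished positions.
For a back edge, we recover the depth as the largest $i\leq d$ with $r_i\geq 2$, and the distinguished positions are the flipped one and the next two in the $i$th reduction.

(ii) The $i$th reduction of the back edge is $0^b{*}\,10\,1^a$, and the next reduction is $0^{b-1}{*}\,1^{a-1}$.
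If the latter has length at most~$H$, then the former is the core, and the edge is a port.
Otherwise both ends are simple of depth~$i+1$.
As they lie on the levels $2g-1\geq 1$ and $2g\leq H-1$, we have $a-1\geq 2$ and $b-1\geq 2$.
The space after~$*$ is tall by Lemma~\ref{lem:red}, because a peak of the $i$th reduction was deleted there.
Hence the edge is the front edge of a junction of depth~$i+1$.

(iii) For a port, put $t:=d$, and for a front edge as in the statement, put $t:=i-1$.
In both cases the $t$th reduction has the form $0^b{*}\,10\,1^a$ with $a,b\geq 1$.
For the front edge, this holds because its $i$th reduction has tall spaces inside its peak and after~$*$, and these account for both peaks of the $t$th reduction.
Replacing ${*}10$ by~$000$ gives a simple vertex on level~$2g-2$.
Its depth is~$t$, as $r_{t-1}\geq 2$ if $t\geq 1$, and the space between its last two~0s is tall.
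So it defines a junction with the given back edge.
\end{proof}

A front edge that is not a back edge is called an \emph{exit}.

\medskip
\noindent\textbf{Step 2.}
Remove all side edges and all ports from the tiling.
Add the edges $x_{000}x_{010}$ and $x_{110}x_{111}$ of every junction, and all exits, as new tiles.

\medskip
By Lemma~\ref{lem:junction}, the result is again a tiling.
Indeed, the uncovered vertices are the vertices~$x_{000}$ and~$x_{111}$ and the ends of all front edges and ports, and every front edge or port is either an exit or the back edge of exactly one junction.

The next lemma shows that Step~2 opens all staircases next to a gap from~$S$.

\begin{lemma}
\label{lem:stair}
For $g\in S$, every staircase in slab~$g-1$ or slab~$g$ contains a side edge of a junction at gap~$g$.
\end{lemma}

\begin{proof}
Let $i$ be the depth of the staircase.
If $i=0$, then all spaces are tall, so all of its edges from~$\cA_0$ are side edges.
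Now let $i\geq 1$.
For a vertex~$x$ of the staircase, let $y_1,\ldots,y_k$ be the bits of~$x^{(i)}$, and let $\delta_j$ be the number of boundaries between runs of~$x^{(i-1)}$ that lie between~$y_j$ and~$y_{j+1}$.
With $\pi_j$ as in Lemma~\ref{lem:red} we have
\begin{equation}
\label{eq:delta}
\delta_j=2\pi_j+y_{j+1}-y_j.
\end{equation}
The cyclic sequence of pairs $(y_j,\delta_j)$ can be read off the runs of~$x^{(i-1)}$, so complementing~$x$ complements the bits~$y_j$ and keeps the numbers~$\delta_j$.

Going up along an edge of~$\cA_0$ flips the last~0 of~$x^{(i)}$, say~$y_j$, where $y_{j-1}=0$ and $y_{j+1}=1$.
By~\eqref{eq:delta}, this preserves all numbers $\lfloor\delta_1/2\rfloor,\ldots,\lfloor\delta_k/2\rfloor$.
By complementation, going down along an edge of~$\cB_0$ acts on the sequence of pairs by flipping the last~1, again preserving these numbers.
We can therefore index the sequences consistently while walking around the staircase, so that each $\lfloor\delta_j/2\rfloor$ stays constant and the successive edges from~$\cA_0$ flip the bits $y_j,y_{j-1},y_{j-2},\ldots$, with indices modulo~$k$.

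The numbers~$\delta_j$ have sum $2r_{i-1}\geq 4$, and exactly two of them are odd.
So there is an index~$j$ with $\lfloor\delta_j/2\rfloor\geq 1$, and by~\eqref{eq:delta} the space between~$y_j$ and~$y_{j+1}$ is tall at all times.
In slab~$g-1$, an edge of~$\cA_0$ that flips~$y_{j+1}$ is therefore a side edge.
In slab~$g$, the same holds for an edge of~$\cA_0$ that flips~$y_{j-1}$.
\end{proof}

\subsection{Links}

A \emph{link} is a connector or an exit of positive depth.
We put $t:=d$ for a connector, and $t:=i-1$ for an exit of depth~$i$.
In both cases $r_t\geq 3$, where for exits we use Lemma~\ref{lem:junction}~(iii).
Moreover, the $t$th reduction of the link contains the substring $0{*}101$, which for exits follows from Lemma~\ref{lem:red}, as the space after~$*$ is tall.
Changing this substring to $0{*}111$ gives a parallel edge one level higher, which we call the \emph{parent} of the link.
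By Lemma~\ref{lem:lift}, passing to the parent preserves $r_0,\ldots,r_{t-1}$ and decreases~$r_t$ by one.

\begin{lemma}
\label{lem:parent}
After Step~2, the parent of every link is a 1-dimensional tile that is not a link, and its potential is one less than that of the link.
Distinct links have distinct parents.
\end{lemma}

\begin{proof}
First consider a connector with $h<H$.
Its parent has the core $0^h{*}111(01)^{r-2}$, since the next reduction has length $h+2\leq H$.
So the parent realizes~$T_1$ between the states $(h,2,0,\ldots,0)$ and $(h-1,3,0,\ldots,0)$.
This is a 1-dimensional tile of~$\cA_0$ that is not a $c$-edge, and its ends are not simple.
Hence it is not affected by Steps~1 and~2.

Every other link lies in a gap $g\in S$, and its $(t+1)$th reduction has the form $0^b{*}\,1^a$ with $a,b\geq 1$ and length at least~$H$.
For a connector with $h=H$, this reduction is $0^{H-2}{*}1$ and we have $g=1$.
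The $(t+1)$th reduction of the parent is $0^b{*}\,11\,1^a$.
So the parent joins two simple vertices of depth~$t+1$ in slab~$g$, and it is a tile of~$\cA_0$.
The two new~1s are consecutive in the $t$th reduction, so the space between them is not tall in the $(t+1)$th reduction.
Consequently, the parent is not a side edge of a junction at gap~$g$.
As $g+1\notin S$, it is not a side edge at all, and it survives Steps~1 and~2.

In both cases the potential drops by one.
The parent is not a link, as it is not a $c$-edge and as exits do not belong to~$\cA_0$.
Finally, we recover~$t$ from the parent as the largest $i\leq d$ with $r_i\geq 2$, and we recover the link by flipping the second bit after~$*$ in the $t$th reduction.
\end{proof}

\noindent\textbf{Step 3.}
Replace every link and its parent by the square that they span.

\medskip
This completes the definition of~$\cA_S$.
It is a rotation-invariant tiling of~$M_{n,\ell}$ by subcubes.
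The tiles of~$\cA_0$ of dimension at least~3 are unchanged, and all new tiles have dimension at most~2, so they are not symmetric.
The only edges of~$\cA_0$ that were lost are the cut edges, the ports and the side edges.

\section{Connectivity}
\label{sec:conn}

We continue to assume that $\ell\geq 2$.
Let $S$ be the set of odd gaps, and let $S':=\{\ell-g\mid g\text{ is an even gap}\}$.
We define $\cA:=\cA_S$, and we let $\cB$ be the complement of~$\cA_{S'}$.
The complements of the junctions, ports, exits etc.\ of~$\cA_{S'}$ are referred to by the same names in~$\cB$.
Thus the junctions and ports of~$\cA$ are at the odd gaps, and those of~$\cB$ are at the even gaps.
Note that $\cA$ has connectors, as $1\in S$.

Let $U$ be the graph formed by the edges of all non-symmetric tiles of~$\cA$ and~$\cB$.
Every edge of~$U$ joins aperiodic vertices, and its image lies in every quotient of the respective tiling.

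\subsection{Simple vertices}

The reason for alternating between the two tilings from gap to gap is that all changes made in one slab then lead in the same direction.

\begin{lemma}
\label{lem:spiral}
Every simple vertex is connected in~$U$ to an end of an exit, and also to an end of a port, by paths along which the potential is constant.
\end{lemma}

\begin{proof}
Give a level the label~$\cA$ if it is congruent to~1 or~2 modulo~4, and the label~$\cB$ otherwise.
Each slab has one level with each label.
The front edges of either tiling have both ends on levels labeled with that tiling, whereas its vertices~$x_{000}$ and~$x_{111}$ lie on levels with the other label.
Every slab is next to a gap, so every staircase contains a side edge of one of the tilings by Lemma~\ref{lem:stair}.

Starting at the given vertex, follow its staircase in the direction in which each vertex is left through the tiling named by its label.
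Eventually the next edge is a side edge, and then the current vertex is an end of the front edge of that junction.
If this is an exit, we are done.
Otherwise it is the back edge of a junction whose depth is smaller by one.
The tile added in Step~2 then takes us to a simple vertex of this smaller depth on the other level of the same slab, and we continue from there.
As the depth decreases each time, we reach an exit.

Now walk in the opposite direction.
When the next edge is a side edge, the current vertex is~$x_{000}$ or~$x_{111}$, and the tile added in Step~2 takes us to an end of the back edge.
By Lemma~\ref{lem:junction}~(ii), this is an end of a port or a simple vertex of larger depth.
As the depth is bounded, we reach a port.

The potential is constant on staircases and on junctions, and hence along both walks.
\end{proof}

\subsection{Non-simple vertices}

Fix $r\geq 2$ and an odd~$h$ with $1\leq h\leq H<h+2r$.
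We call a state~$m$ \emph{$j$-blocked} if the cyclic sequence of the $r$ sums $m_{k-1}+m_k$ with $k\equiv j\pmod 2$ is invariant under a nontrivial cyclic shift.
This depends only on the parity of~$j$, and it is not affected by toggles of that parity.
We use three observations.
\begin{enumerate}[label=(B\arabic*),leftmargin=12mm]
\item If the basic tile generated by the toggles with the parity of~$j$ is symmetric, then its states are $j$-blocked.
Indeed, a nontrivial rotation that fixes a tile of~$\cA_0$ preserves the positions of the core and of its peaks, so it cyclically permutes the pieces between the peaks.
For~$\cB_0$ we take complements.
\item If $m$ is $j$-blocked, then at least three of the sums are odd.
This holds because their total~$h$ is odd, so the sequence consists of an odd number of repetitions of a block with odd total.
\item If $m$ is $j$-blocked, $k\not\equiv j\pmod 2$, and $T_km$ is defined, then $T_km$ is not $j$-blocked.
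To see this, let $c_0,\ldots,c_{r-1}$ be the sums, and let $\xi$ be a primitive $r$th root of unity.
For a blocked state we have $\sum_i c_i\xi^i=0$, and $T_k$ changes this quantity by $\pm\xi^i(1-\xi)\neq 0$ for some~$i$.
\end{enumerate}
A state is \emph{free} if it is not blocked for both parities.
Let $\Gamma$ be the graph on the free states that joins~$m$ to~$T_jm$ whenever $T_jm$ is defined and $m$ is not $j$-blocked.

\begin{lemma}
\label{lem:gamma}
The graph~$\Gamma$ is connected.
\end{lemma}

\begin{proof}
We first show that every component contains a state with exactly one odd entry.
Otherwise all states in the component have at least three odd entries.
Choose a state~$m$ in it with the fewest odd entries, and subject to this, with two odd entries~$m_i$ and~$m_j$ for which the cyclic distance from~$i$ forward to~$j$ is minimal.

Suppose that $m$ is $j$-blocked.
As $m$ is free, the toggles~$T_k$ with $k\not\equiv j\pmod 2$ give edges of~$\Gamma$.
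None of the corresponding pairs $(m_{k-1},m_k)$ has two odd entries, as $T_k$ would make both even.
So a third odd entry lies in such a pair that has odd sum and avoids the positions~$i$ and~$j$.
Toggling this pair preserves $m_i$, $m_j$ and the number of odd entries.
By~(B3), we may thus assume that $m$ is not $j$-blocked.
But then $T_j$ gives an edge of~$\Gamma$, and it either removes two odd entries or moves the odd entry from~$j$ to~$j-1$.
Both contradict the choice of~$m$.

For a vector~$q$ of nonnegative integers with sum $(h-1)/2$, the states $2q+\be_k$ for $k=0,\ldots,2r-1$ form a cycle, in which $T_k$ joins $2q+\be_{k-1}$ to $2q+\be_k$.
We call this cycle the \emph{ring}~$R(q)$.
For a vector~$p$ of nonnegative integers with sum $(h-3)/2$ and any index~$j$, the path
\begin{equation}
\label{eq:transfer}
2p+\be_{j-1}+2\be_j\ \xrightarrow{\,T_{j+1}\,}\ 2p+\be_{j-1}+\be_j+\be_{j+1}\ \xrightarrow{\,T_j\,}\ 2p+2\be_{j-1}+\be_{j+1}
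\end{equation}
joins $R(p+\be_j)$ to $R(p+\be_{j-1})$.
By~(B2), no state on a ring or on one of these paths is blocked.
The paths allow us to move any unit of~$q$ to a neighboring position, so all rings lie in the same component.
\end{proof}

By~\eqref{eq:level}, whether an edge of a basic tiling is a port or a cut edge depends only on the state and the toggle.
Let $\Gamma'$ be obtained from~$\Gamma$ by deleting all edges that correspond to ports or cut edges of~$\cA$ or~$\cB$, and then identifying states that differ by an even cyclic shift.
By~(B1), every path in~$\Gamma'$ that starts at the state of a vertex~$x$ lifts to a path in~$U$ that starts at~$x$, and the potential is constant along this path.

\begin{lemma}
\label{lem:gammap}
The graph~$\Gamma'$ is connected.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gamma}, it suffices to show that the ends of each deleted edge are connected in~$\Gamma'$.
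We shift the indices so that the port or connector responsible for the deletion is as in~\eqref{eq:cedge}.

\textbf{Case 1:} $h<H$.
The deleted edge is a port, so $r=2$ and $c$ is even.
It is the $T_1$-edge of a ring~$R(q)$, where $q$ is supported on~$\{3,0\}$.
By~\eqref{eq:level}, all four edges of this ring lie in the same gap.
All ports in one gap belong to the same tiling, so the only other edge of the ring that can be a port is its $T_3$-edge.
This requires that $q$ is also supported on~$\{1,2\}$, i.e., that $q=0$.
So for $q\neq 0$ the ring remains connected.
For $q=0$, its $T_2$-edge joins $\be_1$ to~$\be_2$, which is identified with~$\be_0$.

\textbf{Case 2:} $h=H$.
The deleted edge belongs to a square with the states
\[
u=(h-c,0,0,c,0,\ldots,0),\quad u'=(h-c,0,1,c-1,0,\ldots,0),\quad v=T_1u,\quad v'=T_1u',
\]
where $c$ is odd.
The edges $uu'$ and~$vv'$ are deleted, $u'v'$ is kept, and $uv$ is deleted only if $r=2$.
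The states $v$ and~$v'$ have three odd entries, so $uu'$ is the only ring edge among these.
It lies on the ring~$R(q)$ with $2q=(h-c,0,0,c-1,0,\ldots,0)$.
This vector has a single nonzero entry if $c=1$, and otherwise $r=2$ and it has two adjacent nonzero entries.
Hence $q$ determines both~$c$ and the shift of the indices.
It follows that every ring loses at most one edge and remains connected.

It remains to connect $u$ and~$v$ for $r=2$.
The port~$uv$ is the first edge of the path~\eqref{eq:transfer} for $j=0$ and $p=q-\be_0$.
In general, each port is the first edge of such a path for which $p$ is supported on~$\{j-1,j\}$.
As the middle state of~\eqref{eq:transfer} determines~$p$ and~$j$, the second edge is never a port.
Neither of the two edges is a cut edge, since cut edges preserve the number of odd entries.
So $u$ lies on $R(p+\be_0)$, and $v$ is adjacent in~$\Gamma'$ to $R(p+\be_3)$.

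For our fixed~$p$, the first edges of the four paths~\eqref{eq:transfer} lie in the same gap by~\eqref{eq:level}.
Those for $j=1$ and $j=3$ belong to the other basic tiling than~$uv$, so they are not ports.
The one for $j=2$ can only be a port if $p=0$.
If $p\neq 0$, then the paths for $j=1,2,3$ connect $R(p+\be_0)$ to $R(p+\be_3)$.
If $p=0$, then the path for $j=1$ connects $R(\be_0)$ to~$R(\be_1)$, which is identified with~$R(\be_3)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:neck} and~\ref{thm:savage}}

\begin{proposition}
\label{prop:conn}
Let $2\leq\ell\leq n$.
In each of the graphs $G_{n,\ell}$ and~$G^*_{n,\ell}$, the union of any quotient of~$\cA$ with any quotient of~$\cB$ is connected.
\end{proposition}

\begin{proof}
Consider a non-simple vertex whose state is not free.
By~(B2), its tile in~$\cA_0$ has dimension at least~3, so it is also a tile of~$\cA$.
Any edge at its necklace in the quotient of~$\cA$ therefore applies a toggle.
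This preserves the potential, and it leads to a free state by~(B3).

Now let $x$ be a vertex with $\varphi(x)>0$ that is simple or has a free state.
We claim that $x$ is connected in~$U$ to an end of a link with the same potential.
If $x$ is simple, this follows from Lemma~\ref{lem:spiral}, as exits of depth~0 have potential~0.
If $r\geq 3$, then Lemma~\ref{lem:gammap} gives a path to the lower end of a connector of~$\cA$, whose state is free by~(B2).
If $r=2$, then the same lemma gives a path to a port of~$\cA$ in gap~1.
From there, a tile added in Step~2 leads to a simple vertex with the same potential, and we are in the first case.
This proves the claim.
From the link we move to its parent inside the square added in Step~3, which decreases the potential by Lemma~\ref{lem:parent}.

By induction, every necklace is connected to one of potential~0, which has $r\leq 2$.
By Lemma~\ref{lem:spiral}, it is then connected to one with potential~0 and $r=2$.
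Such a necklace satisfies $r_0=\cdots=r_d=2$ and hence $N=h+4(d+1)$.
As $h\in\{H-2,H\}$, this equation determines~$h$ and~$d$.
The four runs have the lengths $m_j+d+1$, so the necklace is determined by its state.
For $r=2$ all states are free by~(B2), so all of these necklaces are connected to each other by Lemma~\ref{lem:gammap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neck}]
For $\ell=1$, take the image of one block of the symmetric Hamilton cycle from~\cite{MMM22}.
For $\ell\geq 2$, combine Proposition~\ref{prop:conn} and Lemma~\ref{lem:glue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:savage}]
The cases $N\leq 3$ are trivial.
Let $N\geq 5$ and $\ell:=n$, so $H=N-2$.
Every vertex of~$M_{n,n}$ is its own core and has $h=N-2r$.
Writing $v_a:=\neck{0^{N-a}1^a}$, the simple necklaces are $v_1,\ldots,v_{N-1}$.

We modify~$\cA_0$ only by Step~3, taking as links all 0-edges with $r\geq 2$.
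They all have $h<H$.
As in the first part of the proof of Lemma~\ref{lem:parent}, their parents $0^h{*}111(01)^{r-2}$ are distinct 1-dimensional tiles that are not links, so this yields a rotation-invariant tiling.
A quotient of it in~$G_{n,n}$ contains the edges $v_1v_2,v_3v_4,\ldots,v_{N-2}v_{N-1}$.
We extend this quotient by an auxiliary edge~$v_0v_N$.
As the second tiling we take a quotient of~$\cB_0$, in which we replace the tiles on the simple necklaces by the edges $v_0v_1,v_2v_3,\ldots,v_{N-1}v_N$.

In the union of these two tilings, $v_0,\ldots,v_N$ lie in one component.
Every other necklace is connected to one with a free state by~(B3), then to a link by Lemma~\ref{lem:gamma} and~(B1), and then to its parent, which has fewer peaks.
So the union is connected.
Lemma~\ref{lem:glue} gives a cycle through all necklaces that contains the auxiliary edge.
We delete this edge and lift the remaining path to the $N$-cube.
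\end{proof}

\section{Switches}
\label{sec:switch}

It remains to control the shift.
Following~\cite{MMM22}, we use edges of the necklace graph that can be lifted in two ways.
An edge $\neck{x}\neck{x'}$ is a \emph{$D$-switch} if the representatives can be chosen so that $x$ is adjacent to both~$x'$ and~$\sigma^D(x')$.
The switches below belong to the family constructed in~\cite[Section~6]{MMM22}, up to symmetries.

\begin{lemma}
\label{lem:switch}
Let $2\leq\ell\leq n$.
The quotients of~$\cA$ and~$\cB$ in~$G^*_{n,\ell}$ can be chosen so that for every divisor $D<N$ of~$N$, one of them has a $D$-switch as a 1-dimensional tile.
\end{lemma}

\begin{proof}
Put $L:=N/D\geq 3$ and $z:=(10)^{(D-1)/2}$.
For $y\in\{0,1\}^L$ we define $\iota(y):=y_1z\,y_2z\cdots y_Lz$, and we put $w_a:=\iota(0^{L-a}1^a)$.
For $1\leq a\leq L-2$, the string~$w_a$ is adjacent to both $w_{a+1}$ and $\sigma^D(w_{a+1})=\iota(10^{L-a-1}1^a)$.
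The same holds for the complements of these strings.
Note that $\iota(y)=y$ if $D=1$, and that otherwise the first reduction of~$\iota(y)$ is~$y$ by Lemma~\ref{lem:red}.

\textbf{Case 1:} $L>H$.
Put $a:=(L+H)/2-1$, so $1\leq a\leq L-2$.
The vertices $w_a$ and~$w_{a+1}$ are simple, and they form a tile of~$\cA_0$ in slab~$\ell-1$.
In the construction of~$\cA_{S'}$, a tile of~$\cA_0$ on simple vertices changes only if it is a side edge or a parent, and in both cases its slab is next to a gap from~$S'$.
The only gap next to slab~$\ell-1$ is gap $\ell-1\notin S'$.
So the complement of $w_aw_{a+1}$ is a tile of~$\cB$, and its image is a $D$-switch.

\textbf{Case 2:} $L\leq H$.
Then $D\geq 3$, and every string~$\iota(y)$ is its own core.
Cutting it in the middle of every peak gives the pieces $0y_j1$ for $j=1,\ldots,L$, and otherwise only pieces~$01$.
Hence $Q:=\iota(\{0,1\}^L)$ is a tile of~$\cA_0$, and as $L\geq 3$, it is also a tile of~$\cA$.
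The rotations that fix~$Q$ are the powers of~$\sigma^D$.
So $\iota$ identifies the aperiodic necklaces meeting~$Q$, together with the images of the edges between them, with the graph~$G^*_{k,k}$ for $k:=(L-1)/2$.

The basic tiling~$\cA_0$ of~$M_{k,k}$ has the edge $0^{L-2}{*}1$ as a tile.
Taking a quotient and splitting all of its tiles into parallel edges, we obtain a perfect matching of~$G^*_{k,k}$ that contains the image of this edge.
We use this matching for~$Q$ in the quotient of~$\cA$, which makes the $D$-switch $\neck{w_1}\neck{w_2}$ a tile.
Different divisors give tiles~$Q$ of different dimensions, so these choices do not conflict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $\ell=1$ is~\cite[Theorem~1]{MMM22}, so let $\ell\geq 2$.
By Lemma~\ref{lem:switch}, Proposition~\ref{prop:conn} and Lemma~\ref{lem:glue}, the graph~$G^*_{n,\ell}$ has a Hamilton cycle that contains a $D$-switch for every divisor $D<N$ of~$N$.
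We lift it to a walk $x_0,\ldots,x_K$ in~$M_{n,\ell}$, where $x_0,\ldots,x_{K-1}$ represent every aperiodic necklace exactly once, and $x_K=\sigma^{s_0}(x_0)$ for some integer~$s_0$.

Suppose that $s_0$ is not coprime to~$N$.
Let $D$ be the product of the primes that divide~$N$ but not~$s_0$, where the empty product is~1.
Then $D$ divides~$N$ and $D<N$.
We take the other lift of a $D$-switch on the cycle, which rotates the remainder of the walk by~$D$ or by~$-D$ and replaces~$s_0$ by~$s_0\pm D$.
Every prime factor of~$N$ divides exactly one of~$s_0$ and~$D$, so $s_0\pm D$ is coprime to~$N$ for both signs.

We may thus assume that $s_0$ is coprime to~$N$.
Then the images of the path $(x_0,\ldots,x_{K-1})$ under $\sigma^{is_0}$ for $i=0,\ldots,N-1$ are disjoint, and they cover all aperiodic vertices of~$M_{n,\ell}$.
Their concatenation is a symmetric cycle with shift~$s_0$.

Finally, we apply the scaling trick from~\cite{MMM22}.
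The permutation $i\mapsto ss_0^{-1}i$ of the positions modulo~$N$ is an automorphism of~$M_{n,\ell}$.
It preserves aperiodicity and conjugates~$\sigma^{s_0}$ to~$\sigma^s$, so it maps our cycle to a symmetric cycle with shift~$s$ on the same vertices.
\end{proof}

\end{document}
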